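\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oS}{\overline{S}}
\newcommand{\og}{\overline{\gamma}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{An explicit triple covering and Lagrangian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bastianelli, Pirola and Stoppino obtained Lagrangian surfaces of negative topological index as Galois closures of rational triple coverings of $\mathbb F_3$ by $(1,2)$-polarized abelian surfaces. We give a short proof of their main theorem, under the same hypothesis. We write the covering in terms of two theta functions and their first derivatives, and we read the invariants from its branch curve in $\mathbb F_3$. Four curves through one point then determine the Albanese variety and exclude all fibrations over curves of genus $\geq 2$.
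\end{abstract}

\maketitle

\section*{Introduction}

For a smooth complex projective surface $X$, the wedge product of holomorphic forms is a linear map
$$
\psi_2\colon \bigwedge^2 H^0(X,\Omega^1_X)\longrightarrow H^0(X,\Omega^2_X).
$$
By the Castelnuovo--de Franchis Theorem, the decomposable elements of its kernel come from fibrations over curves of genus $\geq 2$. Indecomposable elements are much harder to produce. The surface $X$ is called \emph{Lagrangian} if there are a morphism $\alpha$ from $X$ to an abelian fourfold, birational onto its image, and a holomorphic $2$-form $w$ of rank $4$ on the fourfold with $\alpha^*w=0$.

Non-fibred Lagrangian surfaces were found by Bogomolov and Tschinkel \cite{BT}. In \cite{BNP} Barja, Naranjo and Pirola conjectured that the topological index $\tau=\frac13(K^2-2c_2)$ of a Lagrangian surface is never negative. Bastianelli, Pirola and Stoppino \cite{BPS} disproved this by means of the Galois closure of a degree three map due to Tokunaga and Yoshihara \cite{TY}. More recently, Grossi and Moretti \cite{GM} have carried out an analogous construction for polarizations of type $(1,6)$, and Huang, Jiang and Yang \cite{HJY} have determined the abelian surfaces which admit a rational map of degree three to the plane.

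\smallskip
This paper gives a new proof of the main theorem of \cite{BPS}.

\begin{theorem}[{\cite[Theorem 0.2]{BPS}}]\label{main}
Let $\cL$ be an ample line bundle of type $(1,2)$ on an abelian surface $S$, and assume that every member of $|\cL|$ is irreducible. There is a rational map $\gamma\colon S\dashrightarrow \mathbb F_3$ of degree three such that the minimal desingularization $X$ of its Galois closure has the following properties.
\begin{itemize}
\item[(i)] $X$ is minimal of general type, and
$$
K_X^2=198,\quad c_2(X)=102,\quad \chi(\oo_X)=25,\quad q=4,\quad p_g=28,\quad \tau(X)=-2.
$$
\item[(ii)] $\Alb(X)=S\times S$, and $X$ is Lagrangian with respect to its Albanese map.
\item[(iii)] $X$ has no fibration over a curve of genus $\geq 2$.
\end{itemize}
\end{theorem}

The proof in \cite{BPS} is the only one known to us. It presents $S$ as a Prym variety, classifies the nodal and the hyperelliptic members of $|\cL|$, and analyzes the branch curve of $X\to S$ on each type of member. Fibrations of genus $2$ are then excluded for general $S$ by an argument on moduli, and for all $S$ by the topological invariance of such fibrations.

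We replace these steps by three observations. First, if $s=(s_0,s_1)$ is a basis of $H^0(S,\cL)$ and $J$ is its Jacobian matrix in suitable linear coordinates, then
$$
\gamma=\left(\frac{s_1}{s_0},\ \frac{\det(s,Js)}{s_0^3}\right),
$$
so $\gamma$ can be resolved by looking at the linear terms of $s$ at the four base points. Second, the fibers of $\gamma$ have sum zero in $S$. This confines total ramification to the points of order dividing three, and two evident intersection numbers then give the class of the branch curve in $\mathbb F_3$. Third, the image of $X$ in $S\times S$ contains four curves through one point with independent tangent lines, and this proves (iii) for every $S$ and every genus at once. We never need to know which members of $|\cL|$ are singular or hyperelliptic.

Several ingredients are taken from \cite{BPS}: the surfaces themselves, the model of $S$ with ten blow ups, the description of the Galois closure inside a fibred product, the form $w$, and the use of the reducible fibers to find the Albanese variety. The link between total ramification and points of order three appears in \cite[Proposition 3.5]{BPS}. We derive the part we need from the constancy of the sum of a fiber, a standard device in the study of degrees of irrationality (see \cite{Martin}). The discriminant double covering is a classical tool for triple coverings \cite{Miranda,Tokunaga}, and it is also considered in \cite[Remark 6.4]{BPS}. Lemma \ref{pencil} is well known (see \cite{Barth} and \cite[Section 10.1]{BL}). We prove all these facts below.

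\subsection*{Plan of the paper}
Section \ref{sec galois} contains general facts on Galois closures of triple coverings. In Section \ref{sec pencil} we introduce the section $\det(s,Js)$, and in Section \ref{sec triple} we resolve $\gamma$ and compute its branch class. Parts (i) and (ii) of Theorem \ref{main} are proved in Section \ref{sec invariants}, and part (iii) in Section \ref{sec fibrations}.

\subsection*{Notation}
The ground field is $\C$. Linear and numerical equivalence are written $\sim$ and $\equiv$. The \emph{Galois closure} of a generically finite dominant map $Z\dashrightarrow Y$ is the normalization of $Y$ in the Galois closure of $\C(Z)/\C(Y)$. Statements of \cite{BPS} are numbered as in the arXiv version.

We use the following textbook facts. A surface singularity of type $A_n$ is normal and rational, and the canonical divisor of its minimal resolution is the pullback of the canonical divisor \cite[Chapter III]{BHPV}. An ample line bundle $\cL$ on an abelian surface has $h^0(\cL)=\frac12 c_1(\cL)^2$. If it is of type $(1,2)$, then $c_1(\cL)^2=4$, and the group $T(\cL)$ of translations preserving the isomorphism class of $\cL$ is isomorphic to $(\Z/2\Z)^2$ \cite{BL}.

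\section{Galois closures of triple coverings}\label{sec galois}

Let $\gamma\colon Z\to Y$ be a finite morphism of degree $3$ between smooth projective surfaces. It is flat, so all its fibers have length $3$. Let $e(p)$ be the length at $p\in Z$ of the fiber through $p$. We say that $p$ is a \emph{total ramification point} if $e(p)=3$. Let $B\subset Y$ be the reduced branch curve. Throughout this section we assume that
\begin{equation}\label{star}
B\neq\emptyset\ \text{ and there are finitely many total ramification points.}
\end{equation}
The local monodromy at a general point of any component of $B$ is then a transposition. Being transitive, the monodromy group is $S_3$. Hence
$$
W^\circ:=\{(p,p')\in Z\times Z\mid p\neq p',\ \gamma(p)=\gamma(p')\notin B\},
$$
which parametrizes the orderings of the unramified fibers, is a connected Galois covering of $Y\setminus B$ with group $S_3$. Let $W$ be its closure in $Z\times Z$.

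\begin{lemma}\label{closure}
The surface $W$ contains all pairs $(p,p')$ with $p\neq p'$ and $\gamma(p)=\gamma(p')$. Its singularities are of type $A_n$. In particular $W$ is normal, so it is the Galois closure of $\gamma$.
\end{lemma}

\begin{proof}
Given two distinct points $p,p'$ of a fiber, $\gamma$ is \'etale at one of them. So one of the projections $Z\times_YZ\to Z$ is a local isomorphism at $(p,p')$, and $(p,p')$ is a smooth point of $W$.

Now let $(p,p)\in W$, so that $e:=e(p)$ is $2$ or $3$. We have $d\gamma_p\neq0$, because two elements of $\mathfrak m_p^2$ generate an ideal of colength at least $4$. Thus in suitable analytic coordinates $\gamma(t,x)=(t,h(t,x))$ with $h(0,x)=x^e$. Near $(p,p)$ the fibred product is the hypersurface
$$
h(t,x)-h(t,x')=(x-x')\,\Phi(t,x,x')=0
$$
in $\C^3$, where $\Phi(0,x,x')$ equals $x+x'$ if $e=2$, and $x^2+xx'+x'^2$ if $e=3$. Hence $\Phi$ is reduced and prime to $x-x'$, and it is a local equation of $W$. If $e=2$, then $W$ is smooth at $(p,p)$. By \eqref{star}, it follows that $W$ has isolated singularities. If $e=3$, the Morse lemma with parameters puts $\Phi$ in the form $\xi\xi'+a(t)$, and $a$ is not identically zero since the singularities are isolated. This is a smooth point or a point of type $A_n$.
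\end{proof}

Let $X\to W$ be the minimal desingularization, to which the action of $S_3$ lifts. Let $g\colon X\to Y$ be the induced morphism of degree $6$, and let $\pi_1,\pi_2,\pi_3\colon X\to Z$ be the morphisms given by the three points of an ordered fiber.

\begin{proposition}\label{formulas}
There is a divisor $M$ on $Y$ such that $2M\sim B$,
$$
K_X\equiv g^*(K_Y+M)\quad\text{and}\quad
h^i(\oo_X)=2h^i(\oo_Z)-h^i(\oo_Y)+h^i(\oo_Y(-M))
$$
for all $i$. If $p_g(Y)=0$, then $\pi_1^*\eta+\pi_2^*\eta+\pi_3^*\eta=0$ for every holomorphic $2$-form $\eta$ on $Z$.
\end{proposition}

\begin{proof}
The quotient $\Sigma$ of $W$ by the alternating group is a normal double covering of $Y$ branched along $B$. So the direct image of $\oo_\Sigma$ is $\oo_Y\oplus\oo_Y(-M)$, with $2M\sim B$. The map $W\to Y$ has ramification index $2$ along every curve over $B$, and the formula for $K_X$ follows from the Hurwitz formula and Lemma \ref{closure}.

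As the singularities of $W$ are rational, $H^i(\oo_X)=H^i(\oo_W)$. Let $a,b,c$ be the multiplicities in this space of the trivial, the sign and the two-dimensional irreducible representation of $S_3$. Taking invariants under $S_3$, under a transposition and under the alternating group, we get
$$
h^i(\oo_Y)=a,\qquad h^i(\oo_Z)=a+c,\qquad h^i(\oo_\Sigma)=a+b.
$$
Thus $b=h^i(\oo_Y(-M))$, and $h^i(\oo_X)=a+b+2c$ has the stated value. Finally, $\sum_j\pi_j^*\eta$ belongs to $H^{2,0}(X)^{S_3}$, which is conjugate to $H^2(\oo_X)^{S_3}=H^2(\oo_Y)$.
\end{proof}

\section{The pencil $|\cL|$ and a section of $\cL^3$}\label{sec pencil}

From now on $(S,\cL)$ is as in Theorem \ref{main}. We write $T(\cL)=\{x_0,x_1,x_2,x_3\}$, so that $x_0=0$ and $x_1+x_2+x_3=0$. Fix a basis $s_0,s_1$ of $H^0(S,\cL)$ and put $\varphi=(s_0:s_1)\colon S\dashrightarrow\pr^1$. Let $C_t\in|\cL|$ be the curve corresponding to $t\in\pr^1$. Translation by $x_k$ preserves the pencil, so there is $\sigma_k\in\mathrm{Aut}(\pr^1)$ with $\varphi(p+x_k)=\sigma_k\varphi(p)$.

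\begin{lemma}\label{pencil}
The base scheme of $|\cL|$ is reduced and is a coset of $T(\cL)$. Each of $\sigma_1,\sigma_2,\sigma_3$ has exactly two fixed points, and these six points are distinct.
\end{lemma}

\begin{proof}
Since its members are irreducible, the pencil has no fixed component, and its base scheme has length $4$. The group $T(\cL)$, of order $4$, acts freely on it. This proves the first assertion.

Suppose that $\sigma_k$ is the identity for some $k\neq0$. Then translation by $x_k$ has a lift to $\cL$ which fixes every section, and such a lift is an involution. So $\cL$ descends, with both its sections, to an ample line bundle of self-intersection $2$ on $S/\langle x_k\rangle$. This is absurd, because such a bundle has $h^0=1$. Hence $T(\cL)$ acts faithfully on $\pr^1$. The stabilizer of a point is then cyclic, so no two of the involutions $\sigma_1,\sigma_2,\sigma_3$ share a fixed point.
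\end{proof}

After translating $\cL$, we may assume that the base points are $x_0,\dots,x_3$. In any trivialization of $\cL$ near $x_k$, the functions $s_0,s_1$ are local coordinates centered at $x_k$. In particular,
\begin{equation}\label{transverse}
\text{the curves $C_t$ are smooth and pairwise transverse at each $x_k$.}
\end{equation}
By Bertini's Theorem and adjunction, the general $C_t$ is smooth of genus $3$.

In a local trivialization of $\cL$, we regard $s=(s_0,s_1)$ as a column vector of functions. Let $J=(\partial s_i/\partial z_j)$ be its Jacobian matrix with respect to linear coordinates $z_0,z_1$ on the universal covering of $S$. Since $J(x_0)$ is invertible, we can choose these coordinates so that $J(x_0)$ is a scalar matrix. We define
$$
u:=\det(s,Js).
$$

\begin{lemma}\label{section u}
The functions $u$ define a global section of $\cL^3$. Near $x_k$ we have
$$
u=Q_k(s_0,s_1)+(\text{terms of order}\geq3\text{ in }s_0,s_1),
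$$
where $Q_0=0$ and, for $k\neq0$, $Q_k$ is a quadratic form whose zeros in $\pr^1$ are the two fixed points of $\sigma_k$.
\end{lemma}

\begin{proof}
If $s$ is replaced by $\lambda s$, with $\lambda$ an invertible function, then $Js$ is replaced by $\lambda^2Js$ plus a multiple of $s$. So $u$ is replaced by $\lambda^3u$.

The expansion holds with $Q_k(v)=\det(v,J(x_k)v)$. Let $P_k$ be a matrix representing $\sigma_k$. For $z$ near $0$ we have $s(x_k+z)=\lambda(z)P_k\,s(z)$ with $\lambda$ invertible. Differentiating at $z=0$, we see that $J(x_k)$ is a non-zero multiple of $P_k$. Hence $Q_k$ vanishes exactly on the eigenvectors of $P_k$.
\end{proof}

\section{The triple covering and its branch curve}\label{sec triple}

We view $Y=\mathbb F_3$ as the total space of $\oo_{\pr^1}(3)$ completed by a section at infinity $H_\infty$. Let $H$ be the zero section, $F_t$ the fiber over $t$, and $F$ the class of a fiber. Then $\mathrm{Pic}(Y)=\Z H\oplus\Z F$, and
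$$
H^2=3,\qquad H\cdot H_\infty=0,\qquad H\cdot F=H_\infty\cdot F=1,\qquad K_Y\sim-2H+F.
$$
Away from the base points $\cL^3=\varphi^*\oo_{\pr^1}(3)$, so $u$ lifts $\varphi$ to a morphism
$$
\gamma\colon S\setminus T(\cL)\longrightarrow Y\setminus H_\infty.
$$
In the standard affine coordinates $(t,y)$ of $Y$ it is given by $t=s_1/s_0$ and $y=u/s_0^3$. We compute in this chart; the other one is obtained by exchanging $s_0$ and $s_1$.

\begin{proposition}\label{resolution}
There is a composition of blow ups $\beta\colon\oS\to S$, with centers over $T(\cL)$, on which $\gamma$ becomes a finite morphism $\og\colon\oS\to Y$ of degree $3$. Moreover:
\begin{itemize}
\item[(a)] $E_0:=\beta^{-1}(x_0)$ is a section of $\oS\to\pr^1$;
\item[(b)] for $k\neq0$, $\beta^{-1}(x_k)$ contains a curve $E_k$ mapped isomorphically onto $H_\infty$;
\item[(c)] if $k\neq 0$ and $\sigma_k(t)=t$, then $\beta^{-1}(x_k)$ contains a curve $G_t$ mapped isomorphically onto $F_t$.
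\end{itemize}
\end{proposition}

\begin{proof}
Blow up each $x_k$, with exceptional curve $E_k$. Take coordinates $(r,t)$ such that $(s_0,s_1)=(r,rt)$ and $E_k=\{r=0\}$. By Lemma \ref{section u},
\begin{equation}\label{local}
y=\frac{Q_k(1,t)+r\,h_k(r,t)}{r}
\end{equation}
with $h_k$ holomorphic. As $Q_0=0$, the function $y$ is holomorphic along $E_0$. For $k\neq0$ the map is regular along $E_k$, and sends $(0,t)$ to $(t,\infty)$, except at the two simple zeros of $Q_k$. At each of these, the numerator and the denominator of \eqref{local} are local coordinates. So one more blow up resolves the map there, and $y$ identifies the new exceptional curve $G_t$ with $F_t$. Keeping the name $E_k$ for the strict transform, we obtain a morphism $\og$ satisfying (a), (b) and (c).

By \eqref{local}, the restriction of $y$ to $C_t$ is regular outside $\{x_1,x_2,x_3\}$, and it has a simple pole at $x_k$ whenever $\sigma_k(t)\neq t$. For general $t$ there are three poles, hence $\deg\og=3$. For every $t$ there are at least two, by Lemma \ref{pencil}, so $y$ is not constant on the irreducible curve $C_t$. A curve contracted by $\og$ would lie in a fiber of $\oS\to\pr^1$, so it would be some $G_t$ or the strict transform of some $C_t$. None of these is contracted, and therefore $\og$ is finite.
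\end{proof}

\begin{remark}
On a general $C_t$, adjunction gives $K_{C_t}\sim x_0+x_1+x_2+x_3$. So $\gamma$ restricts to the map defined by the pencil $|x_1+x_2+x_3|=|K_{C_t}-x_0|$, which is how the covering is defined in \cite[Section 4]{BPS}. Thus we are studying the same extension of function fields, and the same surfaces, as \cite{BPS}.
\end{remark}

\begin{proposition}\label{branch}
For every $b\in Y$ we have
\begin{equation}\label{sum}
\sum_{\og(p)=b}e(p)\,\beta(p)=0\quad\text{in }S.
\end{equation}
The covering $\og$ satisfies \eqref{star}, and its branch curve is $B\sim10H$.
\end{proposition}

\begin{proof}
The left hand side of \eqref{sum} defines a morphism $Y\to S$, which is constant because $Y$ is rational. By (b), the fiber over a point of $H_\infty$ consists of three distinct points, lying over $x_1,x_2,x_3$. Hence the constant is $x_1+x_2+x_3=0$. We also see that $B\cap H_\infty=\emptyset$.

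By \eqref{sum}, a total ramification point $p$ satisfies $3\beta(p)=0$. As $x_1,x_2,x_3$ have order two, the Zariski closed set of total ramification points is contained in the union of $E_0$ and a finite set. It does not contain the whole of $E_0$. Indeed, if $\sigma_1(t)=t$, the point of $E_0$ over $t$ has the same image as a point of $G_t$, and $G_t\cap E_0=\emptyset$. So this set is finite.

For general $t$, the triple covering $C_t\to F_t$ has therefore $B\cdot F$ branch points, all simple. Since $C_t$ has genus $3$, the Hurwitz formula gives $B\cdot F=10$. Together with $B\cdot H_\infty=0$, this yields $B\sim10H$.
\end{proof}

\section{The invariants and the Albanese variety}\label{sec invariants}

We now apply Section \ref{sec galois} to $\og$. Thus $W\subset\oS\times\oS$ is the Galois closure of $\gamma$, and $X$ is its minimal desingularization.

\begin{theorem}\label{invariants}
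The surface $X$ is minimal of general type, with the invariants listed in Theorem \ref{main}\,\textup{(i)}.
\end{theorem}

\begin{proof}
In Proposition \ref{formulas} we have $M\sim5H$, so $N:=K_Y+M\sim3H+F$. This divisor is nef and $N^2=33$. Hence $K_X\equiv g^*N$ is nef, with $K_X^2=6\cdot33=198$, and $X$ is minimal of general type.

The direct image of $\oo_Y(N)$ on $\pr^1$ is $\oo(1)\oplus\oo(4)\oplus\oo(7)\oplus\oo(10)$, and the higher direct images vanish. By Serre duality,
$$
h^1(\oo_Y(-M))=0,\qquad h^2(\oo_Y(-M))=2+5+8+11=26.
$$
Since $q(\oS)=2$ and $p_g(\oS)=1$, Proposition \ref{formulas} gives $q(X)=4$ and $p_g(X)=28$. So $\chi(\oo_X)=25$. By Noether's formula $c_2(X)=300-198=102$, and $\tau(X)=\frac13(198-204)=-2$.
\end{proof}

Consider the morphism
$$
\alpha:=(\beta\pi_1,\beta\pi_2)\colon X\longrightarrow W\longrightarrow S\times S.
$$
It is birational onto its image, because $\beta$ is birational and both projections $W\to\oS$ are dominant. Let $D,D'\in|\cL|$ be the curves corresponding to the two fixed points of $\sigma_1$.

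\begin{lemma}\label{four curves}
The inclusions in $S\times S$ of the four curves
$$
D\times\{x_1\},\qquad D'\times\{x_1\},\qquad\{x_1\}\times D,\qquad\{x_1\}\times D'
$$
lift to morphisms to $W$. In particular, these curves lie in $\alpha(X)$.
\end{lemma}

\begin{proof}
Write $D=C_t$. By \eqref{transverse}, we may identify $D$ with its strict transform in $\oS$. By Proposition \ref{resolution}\,(c), there is a morphism $\rho\colon D\to G_t$ with $\og(\rho(p))=\og(p)$. The pair $(p,\rho(p))$ lies in $W$ for $p\notin G_t$ by Lemma \ref{closure}, hence for all $p\in D$. Since $\beta(G_t)=x_1$, this lifts the first curve. The same argument applies to $D'$, and $W$ is invariant under the exchange of the two factors.
\end{proof}

\begin{theorem}\label{albanese}
The morphism $\alpha\colon X\to S\times S$ is the Albanese map of $X$, and $X$ is Lagrangian with respect to it.
\end{theorem}

\begin{proof}
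The curve $D$ is ample, so $H_1(D,\Z)\to H_1(S,\Z)$ is onto by the Lefschetz Theorem. (This holds even if $D$ is singular: $S\setminus D$ is a smooth affine surface, so $H_1(S,D;\Z)\cong H^3(S\setminus D,\Z)=0$.) By Lemma \ref{four curves}, $H_1(W,\Z)$ surjects onto $H_1(S,\Z)\oplus H_1(S,\Z)$. Moreover $H_1(X,\Z)\to H_1(W,\Z)$ is onto, as $X\to W$ is proper with connected fibers. So the homomorphism $\Alb(X)\to S\times S$ induced by $\alpha$ is surjective on first integral homology. Both tori have dimension $4$ by Theorem \ref{invariants}, hence it is an isomorphism.

Let $\eta=dz_0\wedge dz_1$. Denote by $\eta_1,\eta_2,\eta_3$ its pullbacks to $S\times S$ under the maps sending $(a,b)$ to $a$, $b$ and $-a-b$, and put $w=\eta_1+\eta_2+\eta_3$. We have $\eta_i\wedge\eta_i=0$, and $\eta_i\wedge\eta_j=\eta_1\wedge\eta_2$ for $i\neq j$. Thus $w\wedge w=6\,\eta_1\wedge\eta_2\neq0$, and $w$ has rank $4$. By \eqref{sum} we have $\beta\pi_3=-\beta\pi_1-\beta\pi_2$. Therefore $\alpha^*w=\sum_j\pi_j^*\beta^*\eta$, which vanishes by Proposition \ref{formulas}.
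\end{proof}

\section{Absence of fibrations of higher genus}\label{sec fibrations}

The following statement completes the proof of Theorem \ref{main}.

\begin{theorem}\label{nonfibred}
If $\mu\colon X\to R$ is a surjective morphism onto a smooth projective curve, then $R$ has genus at most $1$.
\end{theorem}

\begin{proof}
Assume that $R$ has positive genus, and embed it in its Jacobian $\mathrm{Jac}(R)$. By Theorem \ref{albanese} we have $\mu=\theta\circ\alpha$, where $\theta\colon S\times S\to\mathrm{Jac}(R)$ is a homomorphism followed by a translation. As $R$ generates its Jacobian, $\theta$ is surjective, and so is its differential at every point.

The four curves of Lemma \ref{four curves} pass through $(x_1,x_1)$. By \eqref{transverse} they are smooth there, and their tangent lines span the tangent space of $S\times S$. They lie in $\alpha(X)$, so $\theta$ maps each of them into the smooth curve $R$. Hence the image of the differential of $\theta$ at $(x_1,x_1)$ is contained in the tangent line to $R$ at $\theta(x_1,x_1)$. We conclude that $\dim\mathrm{Jac}(R)=1$.
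\end{proof}

\end{document}
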